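\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}

\title{The Center Proximity Threshold for Euclidean $k$-Means Is Three}
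\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering is \emph{$\alpha$-center proximal} if each point is more than $\alpha$ times as far from every other center as from its own. How large must $\alpha$ be for this assumption to make Euclidean $k$-means tractable when $k$ is part of the input? A polynomial time algorithm was known for $\alpha\ge 2+\sqrt3$, and hardness was known for some unspecified $\alpha$ close to $1$.

We show that the threshold is exactly $3$. For every $\alpha<3$, the problem is NP-hard in the plane, and NP-hard to approximate within some constant factor in high dimension, even when every optimal clustering is $\alpha$-center proximal and balanced. For $\alpha\ge3$ we give a deterministic polynomial time algorithm in every dimension. It also works in general metrics with Steiner points, where it matches the lower bound of Awasthi, Blum and Sheffet. Finally, for every rational $\alpha\ge3$, it is NP-complete to decide whether an $\alpha$-center proximal clustering exists.
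\end{abstract}

\section{Introduction}

In Euclidean $k$-means we are given a set $X$ of $n$ points in $\R^d$ and an integer $k$. We seek a partition of $X$ into nonempty clusters $C_1,\dots,C_k$ that minimizes $\sum_i\sum_{x\in C_i}\norm{x-\mu_i}^2$, where $\mu_i$ is the mean of $C_i$. The problem is NP-hard in the plane \cite{MNV12} and APX-hard in high dimension \cite{ACKS15}. One hopes that these difficulties disappear when the data have a pronounced cluster structure. As Ben-David \cite{Ben15} stresses, the value of such an explanation depends on how much structure is needed for a running time polynomial in both $n$ and $k$. We determine this amount for the following basic condition, due to Awasthi, Blum and Sheffet \cite{ABS12}.

\begin{definition}[$\alpha$-Center Proximity]
A clustering $C_1,\dots,C_k$ with centers $c_1,\dots,c_k$ in a metric space is \emph{$\alpha$-center proximal} if $\dist(x,c_j)>\alpha\dist(x,c_i)$ whenever $x\in C_i$ and $j\ne i$. In Euclidean $k$-means the centers are always the means. A clustering is \emph{$\omega$-balanced} if $|C_i|\ge\omega n/k$ for all $i$.
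\end{definition}

If an optimal clustering is $(2+\sqrt3)$-center proximal, the problem can be solved in polynomial time \cite{ABS12}. Deshpande, Louis and Singh \cite{DLS19} studied smaller values of $\alpha$ in Euclidean space. For every $\alpha>1$ they find the best $\omega$-balanced $\alpha$-center proximal clustering in time $2^{\mathrm{poly}(k/(\omega(\alpha-1)))}nd$. They also rule out polynomial dependence on $k$ for some $\alpha$ close to $1$ and some $\omega>0$, unless $\mathrm P=\mathrm{NP}$. Between these two results, it remained possible that Euclidean geometry makes a modest value of $\alpha$ sufficient. We show that it does not lower the threshold at all: the plane is as hard as a general metric space.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Assume $\mathrm P\ne\mathrm{NP}$ and fix $\alpha>1$. Consider the instances of Euclidean $k$-means whose optimal clusterings are all $\alpha$-center proximal. An optimal clustering of such instances can be found in polynomial time if and only if $\alpha\ge3$. This holds for every fixed dimension $d\ge2$, and also when $d$ is part of the input.
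\end{theorem}

The main work is the lower bound, which we prove in a stronger form.

\begin{theorem}\label{thm:hard}
For every $1<\alpha<3$ and $0<\omega<1$ there is an $\e>0$ such that, given $X\subset\mathbb Q^d$, $k$ and a rational $\tau$, it is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item[(i)] $\OPT\le\tau$, and every optimal clustering is $\alpha$-center proximal and $\omega$-balanced.
\item[(ii)] $\OPT>(1+\e)\tau$.
\end{enumerate}
For $d=2$ the same statement holds with $\e=0$.
\end{theorem}

The planar statement cannot hold with $\e>0$ unless $\mathrm P=\mathrm{NP}$, since there is an approximation scheme in every fixed dimension \cite{CKM16,FRS16}.

The matching algorithm is short. As in \cite{DLS19}, it needs no promise about the unconstrained optimum.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $X\subset\R^d$, $k$, $\alpha\ge3$ and $\omega\ge0$, uses $O(n^3(d+k^2))$ arithmetic operations and has the following guarantee. If $X$ has an $\omega$-balanced $\alpha$-center proximal $k$-clustering, then the algorithm returns a $k$-clustering that costs no more than the best such clustering. The returned clustering is $\omega$-balanced and $\sqrt{\alpha^2-2\alpha}$-center proximal.
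\end{theorem}

The algorithm extends to outliers and to general metrics (Section~\ref{sec:ext}). Its output may have a smaller proximity parameter than the clustering it competes with. Our last result shows that some loss is unavoidable, however large $\alpha$ is.

\begin{theorem}\label{thm:test}
For every fixed rational $\alpha\ge3$, it is NP-complete to decide whether $X\subset\mathbb Q^d$ has an $\alpha$-center proximal $k$-clustering. This holds even on instances in which every such clustering is $\frac12$-balanced and is an optimal $k$-means clustering.
\end{theorem}

\subsection{Related Work}

\paragraph{Center Proximity in General Metrics}
Center proximity was introduced in \cite{ABS12} as a consequence of the perturbation resilience of Bilu and Linial \cite{BL12}. When centers may be Steiner points, that is, need not be data points, \cite{ABS12} gives an algorithm for $\alpha\ge2+\sqrt3$. It also shows that $k$-median in general metrics is NP-hard for $\alpha<3$. That reduction uses the shortest path metric of a set system and does not give Euclidean instances.

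When centers must be data points, the threshold for metric $k$-median is $2$. The lower bound is due to Ben-David and Reyzin \cite{BR14}. The algorithm is due to Angelidakis, Makarychev and Makarychev \cite{AMM17}, who improved on Balcan and Liang \cite{BL16}. We take from \cite{AMM17} the idea of dynamic programming over a minimum spanning tree. Their structural lemma and their dynamic program both use that the centers are vertices of the tree, so neither applies directly to means.

\paragraph{Stable Euclidean Instances}
The closest work is \cite{DLS19}. It observes that the instances of \cite{ACKS15} built from graphs of maximum degree $\Delta$ have proximity about $\sqrt{(\Delta+1)/(\Delta-1)}$. Agarwal et al.\ \cite{ACMTW20} give near-linear time algorithms for stable instances in fixed dimension, again with parameter at least $2+\sqrt3$. Friggstad, Khodamoradi and Salavatipour \cite{FKS19} solve $\alpha$-perturbation resilient instances of discrete $k$-means in fixed dimension for every $\alpha>1$. Perturbation resilience is a stronger assumption than center proximity, and our lower bound makes no claim about it.

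\paragraph{Hardness of Geometric Clustering}
Encoding a bit by the two ways of pairing up a chain of points is a classical device \cite{MS84,FG88}. Mahajan, Nimbhorkar and Varadarajan \cite{MNV12} used it for planar $k$-means. Cost formulas of the form ``number of points minus number of clusters, plus an excess'' appear in \cite{ACKS15}. We use both ideas. The new ingredient is a way to change the scale of a chain without changing the cost of its pairs, which lets chains meet with no loss of proximity.

\subsection{Notation}
For a finite multiset $C\subset\R^d$, let $\mu(C)$ be its mean and let $\cost(C)=\sum_{x\in C}\norm{x-\mu(C)}^2$. We write $\OPT$ for the least total cost of a $k$-clustering. We use the standard identity
\begin{equation}\label{eq:pairs}
\cost(C)=\frac1{|C|}\sum_{\{x,y\}\subseteq C}\norm{x-y}^2 .
\end{equation}

\section{Geometric Properties of $3$-Center Proximal Clusters}

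The definition and the two propositions below apply to a finite subset $X$ of any metric space. Centers may lie anywhere in that space.

\begin{definition}
A nonempty set $C\subseteq X$ is \emph{$\alpha$-isolated with center $c$} if $\dist(x,y)>(\alpha-1)\dist(x,c)$ for all $x\in C$ and $y\in X\setminus C$.
\end{definition}

\begin{proposition}[\cite{ABS12}]\label{prop:iso}
Each cluster of an $\alpha$-center proximal clustering is $\alpha$-isolated with its own center.
\end{proposition}
\begin{proof}
Let $x\in C_i$ and $y\in C_j$ with $i\neq j$. Put $a=\dist(x,c_i)$ and $b=\dist(y,c_j)$. The triangle inequality gives $\dist(x,y)>\alpha a-b$ and $\dist(x,y)>\alpha b-a$. Adding $\alpha$ times the first inequality to the second gives $(\alpha+1)\dist(x,y)>(\alpha^2-1)a$.
\end{proof}

Part (a) of the next proposition is in the spirit of the quadratic bound on weak hierarchies of Bandelt and Dress \cite{BD89}.

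\begin{proposition}\label{prop:ball}
Let $C$ be $\alpha$-isolated with $\alpha\ge3$. Then
\begin{enumerate}
\item[(a)] $C=\{y\in X:\dist(x,y)\le\dist(x,x')\}$ for some $x,x'\in X$;
\item[(b)] $C$ is connected in every minimum spanning tree of $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\out(x)=\dist(x,X\setminus C)$, which is $\infty$ if $C=X$. For all $x,x'\in C$,
\begin{equation}\label{eq:out}
\dist(x,x')\le\dist(x,c)+\dist(x',c)<\frac{\out(x)+\out(x')}{2}\le\max\{\out(x),\out(x')\}.
\end{equation}

(a) Choose $x,x'\in C$ at maximum distance, with $\out(x)\ge\out(x')$. The ball of radius $\dist(x,x')$ around $x$ contains $C$. By \eqref{eq:out} it contains no other point of $X$.

(b) Otherwise the tree has a path between some $x,x'\in C$ whose interior is nonempty and disjoint from $C$. Its first edge has length at least $\out(x)$, and its last edge has length at least $\out(x')$. By \eqref{eq:out}, exchanging the longer of these for the edge $xx'$ gives a shorter spanning tree.
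\end{proof}

\subsection{Balls and a Spanning Tree Suffice for Cluster Recovery}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: $k$-means with $\alpha$-center proximity, for $\alpha\ge3$}\\[2pt]
\textbf{Input:} $X$, $k$, $\alpha$, $\omega$.
\begin{enumerate}
\item Compute a minimum spanning tree $\cT$ of $X$ and root it.
\item Form the at most $n^2$ balls $\{y\in X:\norm{x-y}\le\norm{x-x'}\}$ with $x,x'\in X$. Let $\cL$ consist of those balls $C$ that are connected in $\cT$, are $\alpha$-isolated with center $\mu(C)$, and have $|C|\ge\omega n/k$.
\item For $C\in\cL$, let $\mathrm{top}(C)$ be its vertex nearest the root. Let $D(C)$ be the set of vertices outside $C$ whose parent is in $C$. From the leaves upward, for $1\le j\le k$, compute
\[
F(v,j)=\min\Big\{\cost(C)+\sum_{u\in D(C)}F(u,j_u)\;:\;C\in\cL,\ \mathrm{top}(C)=v,\ j_u\ge1,\ \sum_{u\in D(C)} j_u=j-1\Big\}.
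\]
\item If $F(\mathrm{root},k)<\infty$, return a partition attaining it.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Removing a connected set $C$ with top vertex $v$ from the subtree at $v$ leaves exactly the subtrees at the vertices of $D(C)$. By induction, $F(v,j)$ is the least cost of a partition of the subtree at $v$ into $j$ members of $\cL$. By Propositions~\ref{prop:iso} and~\ref{prop:ball}, all clusters of an $\omega$-balanced $\alpha$-center proximal clustering belong to $\cL$. This proves the cost guarantee. The output is balanced by the definition of $\cL$.

Let $C\ne C'$ be output clusters and let $x\in C$. For $y\in C'$, isolation gives $\norm{y-\mu(C')}<\norm{x-y}/(\alpha-1)$ and $\norm{x-y}>(\alpha-1)\norm{x-\mu(C)}$. Hence
\[
\norm{x-\mu(C')}^2=\frac1{|C'|}\sum_{y\in C'}\Big(\norm{x-y}^2-\norm{y-\mu(C')}^2\Big)>\big((\alpha-1)^2-1\big)\norm{x-\mu(C)}^2 ,
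\]
which is the claimed proximity.

For each ball, its mean and the distances to that mean take $O(nd)$ operations. If the balls around one point are scanned in decreasing order, the values $\out(\cdot)$ can be updated with $O(n)$ operations per deleted point. For each $C$, the minimization over the $j_u$ is a knapsack recursion with $O(nk^2)$ operations. The total is $O(n^3(d+k^2))$.
\end{proof}

\subsection{General Metrics and Outliers}\label{sec:ext}

Following \cite{ABS12}, call an objective \emph{separable} if it is the sum or the maximum of cluster scores that can be computed in polynomial time.

\begin{corollary}
In any metric space, with Steiner points allowed, a separable objective can be minimized in polynomial time whenever some optimal clustering is $3$-center proximal.
\end{corollary}
\begin{proof}
Let $\cL$ contain all the balls that are connected in $\cT$, and run Step 3 with the given scores, replacing sums by maxima if necessary. By Propositions~\ref{prop:iso} and~\ref{prop:ball}, an optimal clustering is among the partitions considered.
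\end{proof}

This closes the gap between $3$ and $2+\sqrt3$ left in \cite{ABS12}.

\begin{remark}
In the model with $z$ outliers of \cite{DLS19}, every outlier $y$ and every $x\in C_i$ satisfy $\norm{y-\mu_i}>\alpha\norm{x-\mu_i}$. So the clusters are still $\alpha$-isolated in $X$. Allow exactly $z$ additional singleton parts of cost zero, counted by a third argument of $F$. The resulting polynomial time algorithm finds a solution that costs no more than the best $\omega$-balanced $\alpha$-center proximal clustering with $z$ outliers.
\end{remark}

\section{Orthogonal Configurations}

This section builds the instances for Theorem~\ref{thm:hard}. Fix $\beta$ with $\alpha<\beta<3$. All constants in this section may depend on $\beta$.

We reduce from bounded three-dimensional matching. An instance consists of $3t$ elements and a family of triples of elements, each element lying in at least one and at most three triples. Let $H$ be its bipartite incidence graph, and let $\nu$ be the largest number of disjoint triples. A family of $t$ disjoint triples is an \emph{exact cover}.

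\paragraph{Construction and Proof Overview:}
Equally spaced points on a line can be paired up in two ways, and both pairings have proximity ratio exactly $3$. Such a chain carries one bit and can be bent slowly. However, it has no slack to spend at a junction. We create slack by letting the spacing shrink geometrically toward each junction, and we keep the cost of every pair the same by increasing the multiplicities of the points. The right bookkeeping is to give each location a sphere, with neighboring spheres meeting at right angles. Minimizing the $k$-means cost then amounts to partitioning a graph into cliques.

\subsection{The Cost Formula}

\begin{definition}\label{def:conf}
An \emph{orthogonal configuration} consists of a finite set $V\subset\R^d$ of \emph{sites}, a radius $r_x>0$ for each site such that $\rho_x=r_x^2$ is rational, and a graph $G$ on $V$ of maximum degree at most $3$. For distinct sites $x,y$ we require:
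\begin{enumerate}
\item[(G1)] $\norm{x-y}^2=\rho_x+\rho_y$ if $xy$ is an edge of $G$;
\item[(G2)] $\norm{x-y}\ge\frac32\max\{r_x,r_y\}$ otherwise.
\end{enumerate}
\end{definition}

Choose an integer $Q\ge1$ such that every $n_x=Q/\rho_x$ is an integer, and put $n_x$ data points at the site $x$. A cluster is \emph{pure} if it consists of all the points at the sites of some clique $K$ of $G$. We then write $\mu(K)$ for its mean. For any cluster $C$, let $s(C)$ be the number of sites that it meets.

\begin{lemma}\label{lem:cost}
Let $\gamma=\rho_{\min}/(64\,n_{\max})$, where $\rho_{\min}=\min_x\rho_x$ and $n_{\max}=\max_x n_x$. Every $k$-clustering has cost
\[
Q(|V|-k)+\sum_{i=1}^k\exc(C_i),
\]
where $\exc(C)=0$ if $C$ is pure, and $\exc(C)\ge\gamma\,s(C)$ otherwise.
\end{lemma}
\begin{proof}
For $x\ne y$ put $\sigma_{xy}=\norm{x-y}^2-\rho_x-\rho_y$. This is $0$ on edges and at least $\rho_{\min}/4$ on non-edges. Suppose $C$ has $m_x$ points at the site $x$. By \eqref{eq:pairs},
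\[
\cost(C)=\frac1{|C|}\Big(\sum_x\rho_xm_x(|C|-m_x)+\sum_{\{x,y\}}m_xm_y\sigma_{xy}\Big).
\]
Since $\sum_x\rho_xm_xn_x=Q|C|$, this equals $\sum_x\rho_xm_x-Q+\exc(C)$, where
\begin{equation}\label{eq:exc}
\exc(C)=\frac1{|C|}\Big(\sum_x\rho_xm_x(n_x-m_x)+\sum_{\{x,y\}}m_xm_y\sigma_{xy}\Big).
\end{equation}
Summing over the clusters gives the formula.

All terms in \eqref{eq:exc} are nonnegative, and they all vanish exactly when $C$ is pure. Suppose $C$ is not pure and let $s=s(C)$, so that $|C|\le s\,n_{\max}$. Some term is at least $\rho_{\min}/4$, which gives $\exc(C)\ge\gamma s$ when $s\le4$. When $s\ge5$, the sites met by $C$ contain at least $s(s-4)/2\ge s^2/10$ non-edges. Then $\exc(C)\ge\rho_{\min}s/(40\,n_{\max})\ge\gamma s$.
\end{proof}

\subsection{Wires}

A \emph{wire} is a sequence of sites in which consecutive sites satisfy (G1) and have values of $\rho$ within a factor $2$ of each other. The segment between two consecutive sites is a \emph{step}. The mean of a consecutive pair $\{x,y\}$ lies on its step, and
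\begin{equation}\label{eq:own}
\norm{x-\mu(\{x,y\})}=\frac{\rho_x}{\sqrt{\rho_x+\rho_y}}\in\Big[\sqrt{1/3}\;r_x,\ \sqrt{2/3}\;r_x\Big].
\end{equation}
Going from $x$ in either direction, the first three steps have lengths at least $\sqrt{3/2}\,r_x$, $\sqrt{3/4}\,r_x$ and $\sqrt{3/8}\,r_x$. Therefore
\begin{equation}\label{eq:steps}
\text{two steps from $x$ have total length $\ge 2r_x$, and three have total length $\ge2.7\,r_x$.}
\end{equation}

\begin{lemma}\label{lem:four}
There is an $\eta\in(0,0.01]$ with the following property. Let $x_0,x_1,x_2,x_3$ be consecutive sites of a wire. Suppose the three ratios $\rho_{x_{i+1}}/\rho_{x_i}$ differ pairwise by at most $\eta$, and the wire turns by an angle of at most $\eta$ at $x_1$ and at $x_2$. Form the pairs $\{x_0,x_1\}$ and $\{x_2,x_3\}$. Then each of the four sites is at least $\beta$ times as far from the mean of the other pair as from the mean of its own.
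\end{lemma}
\begin{proof}
Up to similarity, the four sites are described by three ratios in $[1/2,2]$ and three unit vectors in $\R^3$. The distance ratios are continuous on this compact set. So it suffices to prove the bound $3$ when the sites are collinear and the three ratios equal a common $q\in[1/2,2]$. Reversing the wire replaces $q$ by $1/q$, so we need only consider $x_0$ and $x_1$.

After scaling, the sites are at $0$, $1$, $1+\sqrt q$ and $1+\sqrt q+q$. The two means are at $1/(1+q)$ and $1+\sqrt q+q/(1+q)$. The distance ratio for $x_1$ is
\[
1+\sqrt q+1/\sqrt q\ \ge\ 3 .
\]
The ratio for $x_0$ is $(1+\sqrt q)(1+q)+q$, which increases with $q$ and exceeds $3.06$ at $q=1/2$.
\end{proof}

We fix this $\eta$ for the rest of the construction.

\subsection{Gadgets}\label{sec:gadgets}

A gadget has a center and at most three straight \emph{arms}, which leave the center at pairwise angles of $120^\circ$. Each arm carries a wire whose sites have \emph{indices} $1,2,\dots,m$. The site of index $i$ has radius $r_i=\sqrt{\rho_i}$ and lies at distance $p_i$ from the center, where
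\[
\rho_{i+1}=q_i\rho_i,\qquad p_{i+1}=p_i+\sqrt{\rho_i+\rho_{i+1}} .
\]
The ratios $q_i$ are rational and begin with $q_1=q_2=q_3=q$. They then decrease by at most $\eta/2$ at a time until they reach $1$, and at least the last five equal $1$. We regard an arm as the whole segment from the center to its last site. Points at distances $p$ and $p'$ from the center on different arms are at distance
\begin{equation}\label{eq:cross}
\sqrt{p^2+pp'+p'^2}\ \ge\ \max\{p,p'\}.
\end{equation}

\paragraph{Triple gadget.}
There are three arms, with $q=16/9$, $r_1=45$ and $p_1=15\sqrt6=36.742\ldots$. Thus
\[
r_2=60,\quad r_3=80,\quad r_4=320/3,\qquad p_2=p_1+75,\quad p_3=p_1+175 .
\]
The three sites of index $1$ form a triangle of $G$. They satisfy (G1), because $3p_1^2=2\rho_1$. The mean of the triangle is the center of the gadget, at distance $\sqrt{2/3}\,r_1$ from each of its sites.

\paragraph{Element gadget.}
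There is one arm for each triple containing the element. At the center is an additional site, the \emph{hub}, which has index $0$ and $\rho_0=8$. It is adjacent to all sites of index $1$. The arms have $q=2$, $\rho_1=9$ and $p_1=\sqrt{17}$. Thus
\[
\rho_2=18,\quad\rho_3=36,\quad\rho_4=72,\qquad p_2=p_1+\sqrt{27},\quad p_3=p_2+\sqrt{54}.
\]

Finally, we rescale each gadget so that the last sites of its arms have $\rho=1$. Then all values of $\rho$ are rational and at most $1$, and every arm has length greater than $3$. By appending one more ratio $1$ if needed, we arrange that the values of $m$ for the two kinds of gadget have odd sum. We keep the original units when comparing lengths within one gadget.

\subsection{Layout}

A \emph{$\kappa$-drawing} of $H$ in $\R^d$ represents vertices by points and edges by polygonal paths, subject to three conditions.
\begin{enumerate}
\item[(D1)] Every segment has length between $\kappa$ and $1/\kappa$.
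\item[(D2)] Two segments are at distance at least $\kappa$, unless they are consecutive on one path or end at the same vertex of $H$.
\item[(D3)] Consecutive segments enclose an angle of at least $\kappa$. Segments ending at the same vertex of $H$ make pairwise angles of $120^\circ$.
\end{enumerate}

\begin{lemma}\label{lem:draw}
For an absolute constant $\kappa>0$, one can construct in polynomial time a $\kappa$-drawing of $H$ with $O(t)$ segments in dimension $O(t)$. If $H$ is planar, one can also construct a $\kappa$-drawing in $\R^2$ with polynomially many segments.
\end{lemma}
\begin{proof}
Since $H$ is bipartite with maximum degree $3$, it has a proper edge coloring with three colors. Let $b_1,b_2,b_3\in\R^2$ be unit vectors at pairwise angles of $120^\circ$, and let $e_v$ be the standard basis vectors of $\R^{V(H)}$. Draw an edge $uv$ of color $i$ as the path
\[
(e_u,0),\ (e_u,b_i),\ (e_v,b_i),\ (e_v,0).
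\]
Its segments have lengths $1,\sqrt2,1$ and meet at right angles. Consider two segments that are not exempt in (D2). If their first components have disjoint supports, their distance is at least $1$. Otherwise one is a middle segment of some color $i$, and the other has a color $j\neq i$. Their distance is again at least $1$, since $\norm{b_i-sb_j}\ge1$ for $s\ge0$.

A planar graph of maximum degree at most $4$ can be drawn in polynomial time with its vertices at grid points and its edges along internally disjoint grid paths, in a grid of polynomial size \cite{Val81}. Scale such a drawing by $4$ and cut it into unit segments. Inside the square of side $2$ centered at each vertex, reroute the at most three edges along internally disjoint polygonal paths that leave the vertex at angles of $120^\circ$. Use one fixed pattern for each set of exit directions. Only finitely many patterns occur, so (D1)--(D3) hold with an absolute constant.
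\end{proof}

We turn either drawing into a configuration in three stages.
\begin{enumerate}
\item \emph{Round the corners.} At each corner of a path, take the circular arc tangent to its two segments at distance $\kappa/10$ from the corner. Replace the corner by $\lceil2\pi/\eta\rceil$ equal chords of this arc. (For a straight angle, the arc is a segment.) All turning angles are now at most $\eta/2$. The changes stay within $\kappa/10$ of the corners, and their shapes range over a compact family. So the result is a $\kappa'$-drawing for a constant $\kappa'>0$.

\item \emph{Insert the gadgets.} Scale the drawing by a large constant $\Lambda$. At each vertex of $H$, place the corresponding gadget with its arms along the incident segments.

\item \emph{Join the arms.} The part of a segment not covered by arms has length $L=\Theta(\Lambda)$. Replace it by the two legs of an isosceles triangle on this base, each of length $\sqrt2\,\lceil L/(2\sqrt2)\rceil$. Along the legs, put sites with $\rho=1$ at spacing $\sqrt2$, and join consecutive sites in $G$. The triangle has height $O(\sqrt\Lambda)$ and base angles $O(1/\sqrt\Lambda)$. We take $\Lambda$ large enough that the base angles are at most $\eta/4$.
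\end{enumerate}

Each edge of $H$, joining a triple $T$ to an element $u$, is now a polygonal \emph{curve} between two gadget centers, with all turning angles at most $\eta$. Its sites form a wire
\begin{equation}\label{eq:wire}
s_1,\ s_2,\ \dots,\ s_\ell,\ h_u ,
\end{equation}
where $s_1$ belongs to the triangle of $T$ and $h_u$ is the hub of $u$. The number of steps between the two arms is even, and the two arms together have an odd number of sites of positive index. Hence $\ell$ is even. The edges of $G$ are the steps of these wires and the sides of the triangles. Each segment of the original drawing contributes $O(1)$ sites. The values of $\rho$ come from a finite set depending only on $\beta$, so $Q$ and $\gamma$ are constants.

\begin{lemma}\label{lem:near}
For a sufficiently large constant $\Lambda$, the following holds. Let $a$ and $b$ be points on curves, with $\norm{a-b}<3$. If they lie on a common curve, then $\norm{a-b}$ is at least $0.99$ times their distance along that curve. Otherwise they lie on different arms of one gadget.
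\end{lemma}
\begin{proof}
Stage 3 moves points by $O(\sqrt\Lambda)$, whereas the separation in (D2) is $\Lambda\kappa'$. So $a$ and $b$ come from segments that are equal, are consecutive, or end at the same vertex. In the first two cases, all directions of the curve between $a$ and $b$ are within angle $\eta$ of one fixed direction, and $\cos\eta\ge0.99$. In the third case, $a$ and $b$ subtend an angle of at least $90^\circ$ at the vertex. Both are therefore within distance $3$ of the vertex, and so they lie on its arms.
\end{proof}

\begin{proposition}\label{prop:conf}
The construction is an orthogonal configuration.
\end{proposition}
\begin{proof}
The degree bound and (G1) hold by construction. For (G2), by symmetry it suffices to show $\norm{x-y}\ge\frac32r_x$ for distinct non-adjacent $x,y$. As $r_x\le1$, we may assume $\norm{x-y}<3$ and apply Lemma~\ref{lem:near}. On a common curve the sites are at least two steps apart, so $\norm{x-y}\ge1.98\,r_x$ by \eqref{eq:steps}.

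Otherwise they have positive indices and lie on different arms of one gadget, and we use \eqref{eq:cross}. If $x$ has index $i\ge3$, then $p_i\ge2r_i$ by \eqref{eq:steps}. If $i=2$, then $p_2>\frac32r_2$ in both gadgets. If $i=1$ in a triple gadget, then $y$ has index at least $2$, and $\norm{x-y}\ge p_2>\frac32r_1$. If $i=1$ in an element gadget, then $\norm{x-y}\ge\sqrt{51}>\frac32r_1$.
\end{proof}

\section{Lower Bound}

\subsection{Hardness Result}

We use the following two known results about the matching problem defined above.

\begin{lemma}[\cite{DF86,Pet94}]\label{lem:3dm}
Consider instances in which every element lies in at most three triples.
\begin{enumerate}
\item[(a)] Deciding whether $\nu=t$ is NP-hard even when $H$ is planar \cite{DF86}.
\item[(b)] For some constant $\delta>0$, it is NP-hard to distinguish $\nu=t$ from $\nu\le(1-\delta)t$ \cite{Pet94}.
\end{enumerate}
\end{lemma}

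Let $N$ be the number of sites and put $k_0=(N-t)/2$. This is an integer, since there are $3t$ hubs and every $\ell$ in \eqref{eq:wire} is even.

\paragraph{Completeness:}
An exact cover $\cM$ defines a partition of the sites into cliques, which we call \emph{canonical}. If $T\in\cM$, the triangle of $T$ is a part, and each wire of $T$ contributes the pairs $\{s_2,s_3\},\dots,\{s_\ell,h_u\}$. If $T\notin\cM$, each wire of $T$ contributes the pairs $\{s_1,s_2\},\dots,\{s_{\ell-1},s_\ell\}$. There are $t+(N-3t)/2=k_0$ parts.

\begin{claim}\label{claim:complete}
If $K\ne K'$ are parts of a canonical partition and $x\in K$, then $\norm{x-\mu(K')}\ge\beta\norm{x-\mu(K)}$.
\end{claim}
\begin{proof}
Let $c=\mu(K')$, which lies on a curve. We have $\norm{x-\mu(K)}\le\sqrt{2/3}\,r_x$ for pairs and for triangles. So we may assume $\norm{x-c}<\sqrt6\,r_x<3$. Since $\sqrt6<0.99\cdot2.7$, Lemma~\ref{lem:near}, \eqref{eq:steps} and \eqref{eq:cross} leave two possibilities:
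\begin{itemize}
\item $x$ and $c$ lie on a common curve, with fewer than three full steps between them;
\item they lie on different arms of one gadget, and $x$ has index at most $3$.
\end{itemize}

Call a part \emph{central} if it is a triangle or contains a hub. Suppose first that $K$ and $K'$ are non-central pairs on the same curve. Then they are consecutive pairs of its wire. Read in a suitable direction, their three ratios are consecutive terms of the sequence $(q_i)$ extended by ones. So Lemma~\ref{lem:four} applies.

In every remaining case, $x$ has index at most $3$ in some gadget and $c$ lies in the same gadget. Moreover, one of $K,K'$ is central, or they lie on different arms. We check these cases directly. By \eqref{eq:own}, the innermost means are at the following distances from the gadget center.
\begin{itemize}
\item Triple gadget with $T\in\cM$: at $0$, and then at $p_1+111$ on every arm.
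\item Triple gadget with $T\notin\cM$: at $p_1+27$ on every arm.
\item Element gadget: at $8/\sqrt{17}$ and then at $p_2+\sqrt6$ on the arm that takes the hub, and at $p_1+\sqrt3$ on every other arm.
\end{itemize}
The table gives an upper bound on $\norm{x-\mu(K)}$, and a lower bound on $\norm{x-c}$ over all the remaining cases. Distances between arms are computed from \eqref{eq:cross}.
\begin{center}
\begin{tabular}{lccc}
\hline
Position of $x$ & Index & $\norm{x-\mu(K)}\le$ & $\norm{x-c}\ge$\\
\hline
Triple gadget, $T\in\cM$ & 1 & 36.75 & 111\\
 & 2 & 36 & 111.7\\
 & 3 & 64 & 211.7\\
\hline
Triple gadget, $T\notin\cM$ & 1 & 27 & 88.0\\
 & 2 & 48 & 153.8\\
 & 3 & 48 & 211.7\\
\hline
Element gadget, hub & 0 & 1.941 & 5.855\\
\hline
Element gadget, arm taking the hub & 1 & 2.183 & 7.645\\
 & 2 & 2.450 & 7.378\\
 & 3 & 4.899 & 14.727\\
\hline
Element gadget, other arm & 1 & 1.733 & 5.363\\
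 & 2 & 3.465 & 10.425\\
 & 3 & 3.465 & 16.667\\
\hline
\end{tabular}
\end{center}
In every row the last entry exceeds three times the preceding one.
\end{proof}

\paragraph{Soundness:}
A partition into few cliques yields many disjoint triples.

\begin{claim}\label{claim:sound}
If the sites can be partitioned into $k'$ cliques of $G$, then $\nu\ge t-2(k'-k_0)$. If $k'=k_0$, the partition is canonical.
\end{claim}
\begin{proof}
The cliques of $G$ are singletons, edges, and the triangles of the triple gadgets. Suppose the partition has $a$ singletons and $b$ triangles. Counting sites gives $N=2k'+b-a$, so $b-a=t-2(k'-k_0)$.

Consider the $3b$ wires leaving these $b$ triangles. Call such a wire \emph{broken} if $\{s_\ell,h_u\}$ is not a part, and let $g$ be the number of broken wires. On a broken wire, the sites $s_2,\dots,s_\ell$ are partitioned among themselves. Their number is odd, so one of them is a singleton. Hence $g\le a$. At least $b-g\ge b-a$ of the triangles have no broken wire. Their triples are disjoint, since every hub lies in only one part. This proves the first statement.

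If $k'=k_0$, then $b=t+a$. The unbroken wires take distinct hubs, so $3b-g\le3t$. Thus $3a\le g\le a$, and $a=g=0$. The $t$ triangles therefore form an exact cover, and their wires take all the hubs. As there are no singletons, the pairs on every wire are forced one by one, starting from the hub end. The partition is canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first pad the configuration to obtain balance. Let $n_0$ be its number of data points. Add $P=\lceil n_0/(1-\omega)\rceil$ sites with $\rho=1/2$, isolated in $G$, at distance at least $3$ from each other and from all curves. By Proposition~\ref{prop:conf}, the result is an orthogonal configuration. It has $n=n_0+2QP$ points, and we let $\gamma$ be its constant from Lemma~\ref{lem:cost}. Set
\[
k=k_0+P,\qquad\tau_0=Q(N-k_0).
\]
A \emph{canonical clustering} consists of the pure clusters of a canonical partition and one cluster for each new site. It costs $\tau_0$ by Lemma~\ref{lem:cost}, and it still satisfies the inequality of Claim~\ref{claim:complete}. Each of its clusters has at least $2Q$ points, while
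\[
\omega n/k\le\omega(n_0+2QP)/P\le\omega(1-\omega)+2Q\omega\le2Q .
\]
So it is $\omega$-balanced.

Now take any $k$-clustering, and let $B$ be the sum of $s(C)$ over its clusters that are not pure. Its cost is at least $\tau_0+\gamma B$. Keep the cliques of its pure clusters, make all other sites singletons, and discard the $P$ new sites. This partitions the original sites into at most $k_0+B$ cliques, and into exactly $k_0$ if $B=0$. Claim~\ref{claim:sound} now gives two facts:
\begin{itemize}
\item every non-canonical clustering costs at least $\tau_0+\gamma$;
\item every clustering costs at least $\tau_0+\gamma(t-\nu)/2$.
\end{itemize}

Next, move each point by at most $\xi$ so that all points become distinct and rational. This can be done in polynomial time for inverse polynomial $\xi$, since the coordinates are given by explicit elementary formulas. The number of points and the diameter are polynomial in $t$. By \eqref{eq:pairs}, we can therefore choose $\xi$ so that the cost of every clustering changes by at most $\gamma/8$. Distances from points to means change by at most $2\xi$. In a canonical clustering, the distance from a point to any other cluster's mean was at least a positive constant, and at least $\beta$ times the distance to its own mean. Since $\beta>\alpha$, canonical clusterings are $\alpha$-center proximal for small enough $\xi$.

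Let $X$ be the resulting set and let $\tau=\tau_0+\gamma/8$. If $\nu=t$, canonical clusterings exist and cost at most $\tau$, while all other clusterings cost at least $\tau_0+7\gamma/8$. So case (i) holds. If $\nu<t$, then
\begin{equation}\label{eq:gap}
\OPT-\tau\ \ge\ \frac{\gamma(t-\nu)}2-\frac\gamma4\ \ge\ \frac{\gamma(t-\nu)}4\ >\ 0 .
\end{equation}

For $d=2$, apply this to the instances of Lemma~\ref{lem:3dm}(a), with the planar drawing of Lemma~\ref{lem:draw}. For unrestricted dimension, apply it to the instances of Lemma~\ref{lem:3dm}(b), with the drawing that has $O(t)$ segments. Then $N=O(t)$ and $\tau=O(t)$. When $\nu\le(1-\delta)t$, inequality \eqref{eq:gap} gives $\OPT\ge\tau+\gamma\delta t/4>(1+\e)\tau$ for a constant $\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha\ge3$, apply Theorem~\ref{thm:alg} with proximity parameter $3$ and $\omega=0$. If $\alpha<3$, suppose a polynomial time algorithm exists. Run it, up to its time bound, on the planar instances of Theorem~\ref{thm:hard}, viewed as instances in $\R^d$. Accept exactly when it outputs a $k$-clustering of cost at most $\tau$. This distinguishes case (i) from case (ii), so $\mathrm P=\mathrm{NP}$.
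\end{proof}

\subsection{On Recognizing Center Proximity}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The problem is in NP, since a given clustering can be checked directly. We reduce from deciding whether a graph of maximum degree $3$ has an independent set of size $t$, which is NP-complete \cite{GJS76}. Let $W$ be the vertex set, with $2\le t\le|W|$. Add dangling edges so that every vertex is incident to exactly three edges.

Fix a rational $s$ with $2s^2+2\le\alpha^2<2s^2+\frac52$. Take orthonormal vectors $e_v,e_v'$ for the vertices and $e_f$ for the edges, and define
\[
a_v=s\,e_v+\frac12\sum_{f\ni v}e_f,\qquad x_v^{\pm}=a_v\pm e_v' .
\]
Let $X$ consist of the $2|W|$ points $x_v^\pm$, and let $k=2|W|-t\ge2$. The \emph{twins} $x_v^+,x_v^-$ are at distance $1$ from their mean $a_v$. For $u\ne v$,
\begin{equation}\label{eq:twins}
\norm{x_u^\pm-a_v}^2=
\begin{cases}
2s^2+2\le\alpha^2 & \text{if $uv$ is an edge},\\
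2s^2+\frac52>\alpha^2 & \text{otherwise}.
\end{cases}
\end{equation}
The squared distance between a point of $u$ and a point of $v$ is larger by $1$, so it lies in $(\alpha^2+\frac12,\alpha^2+\frac32]$.

Suppose a cluster contains points of two different vertices. One of these points is at distance more than $\frac12\sqrt{\alpha^2+1/2}$ from the cluster's mean. It is within the diameter of $X$, hence within $\sqrt{\alpha^2+3/2}$, of every other mean. The ratio of these bounds is less than $3$, so the clustering is not $\alpha$-center proximal. Thus an $\alpha$-center proximal $k$-clustering consists of $t$ twin pairs and singletons. By \eqref{eq:twins}, such a clustering is $\alpha$-center proximal exactly when its $t$ vertices are independent.

These clusterings are $\frac12$-balanced, since $n/k\le2$. They are also optimal. All squared distances in $X$ are at least $4$, so \eqref{eq:pairs} gives $\cost(C)\ge2(|C|-1)$ for every cluster, with equality for singletons and twin pairs.
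\end{proof}

\end{document}
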